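\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of boundedness and stabilization]{A short proof of boundedness and stabilization for a reaction-diffusion system with density-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for the system
\begin{equation*}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\alpha uF(w)-\theta u,\\
v_t=D\Delta v+u-v,\\
w_t=\Delta w-uF(w)
\end{cases}
\end{equation*}
in a smooth bounded domain of $\R^n$, where the motility $\gamma$ lies between two positive constants and has a bounded derivative. For $n=2$, Jin, Shi and Wang proved global boundedness by a chain of energy estimates and Moser iteration, with a bound that is exponential in powers of $\alpha$ and $1/D$. We give a short proof based on one pointwise monotonicity formula for the heat semigroup. It works in every dimension and gives a polynomial bound. We also recover their convergence results, with an explicit condition on $D$ when $\theta=0$.
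\end{abstract}

\maketitle

\section{Introduction and main results}
Bacteria that slow down in the presence of a chemical of their own making can arrange themselves in stripes. Liu et al.\ \cite{Liu} observed this in engineered \emph{E.~coli} and modelled it by three equations for the cell density $u$, the signal concentration $v$ and the nutrient density $w$. With a general intake rate $F$ and a death rate $\theta$, the model reads
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\alpha uF(w)-\theta u, &x\in\Omega,\ t>0,\\
v_t=D\Delta v+u-v, &x\in\Omega,\ t>0,\\
w_t=\Delta w-uF(w), &x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, &x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), &x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain with outer normal $\nu$, $D>0$ and $\alpha,\theta\geq0$. Two main methods have been used to bound its solutions.
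\begin{itemize}
\item[(1)] \emph{Energy method.} For $n=2$ and a nondegenerate motility, Tao and Winkler \cite{TW} treated the case $\alpha=\theta=0$, and Jin, Shi and Wang \cite{JSW} treated the full system. The proof in \cite{JSW} starts from a duality estimate, derived separately for $\theta=0$ and $\theta>0$. It then bounds in turn $\nabla v$ in $L^2$, $u$ in $L^2$, $\nabla v$ in $L^4$, $u$ in $L^4$ and $\nabla v$ in $L^\infty$, and ends with a Moser iteration. The method was recently applied to a related planar model in \cite{JM}.
\item[(2)] \emph{Comparison method.} Fujie and Jiang \cite{FJ} compared $v$ with the solution of an auxiliary elliptic problem. For $\theta=0$ and motilities decreasing to zero at suitable rates, Jiang, Lauren\c{c}ot and Zhang \cite{JLZ} obtained boundedness along these lines in all dimensions (see also \cite{LW} for $n\leq2$). After bounding $v$, they prove H\"older continuity by local energy estimates and then use the theory of parabolic evolution operators. For $\alpha=\theta=0$, Xiao and Jiang \cite{XJ} proved boundedness in all dimensions for non-monotone motilities with positive upper and lower bounds.
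\end{itemize}

Our aim is to prove the two theorems of \cite{JSW} by a shorter route. We assume that
\begin{itemize}
\item[(H1)] $\gamma\in C^3([0,\infty))$, $\gamma_1\leq\gamma\leq\gamma_2$ and $|\gamma'|\leq\eta$, with constants $\gamma_1,\gamma_2,\eta>0$;
\item[(H2)] $F\in C^1([0,\infty))$, $F(0)=0$ and $F>0$ on $(0,\infty)$.
\end{itemize}
These are the hypotheses of \cite{JSW} without the condition $F'>0$, which we do not need.

\begin{theorem}[Global boundedness]\label{GB}
Let $\Omega\subset\R^n$, $n\geq1$, be a smooth bounded domain, let (H1) and (H2) hold, and let $u_0,v_0,w_0\in W^{1,\infty}(\Omega)$ satisfy $u_0,v_0,w_0\gneqq0$. For all $D>0$ and $\alpha,\theta\geq0$, there is exactly one global classical solution
\[
(u,v,w)\in[C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))]^3
\]
of \eqref{sys}. Its components are positive for $t>0$, and
\begin{equation}\label{poly}
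\|u(\cdot,t)\|_{L^\infty}\leq C(1+\alpha)^\kappa\Big(1+\frac1D\Big)^\kappa\quad\text{for all }t\geq0.
\end{equation}
Here $\kappa>0$ depends only on $\Omega,\gamma_1,\gamma_2$, and $C>0$ is independent of $D$, $\alpha$ and $t$.
\end{theorem}

\begin{remark}
Since $X^\kappa\leq e^{\kappa X}$ for $X\geq1$, the right-hand side of \eqref{poly} is at most
\[
C(1+\alpha)^{13}\Big(1+\frac1D\Big)^{12}e^{\kappa(1+\alpha)^6(1+\frac1D)^4}.
\]
Hence the case $n=2$ contains \cite[Theorem 1.1]{JSW}, including its dependence on $\alpha$ and $D$.
\end{remark}

Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$.

\begin{theorem}[Asymptotic behavior]\label{LTB}
The solution in Theorem \ref{GB} has the following limits in $L^\infty(\Omega)$ as $t\to\infty$.
\begin{itemize}
\item[(1)] If $\theta>0$, then $(u,v,w)\to(0,0,w_*)$, and the constant
\begin{equation}\label{wstar}
w_*=\frac1{|\Omega|}\|w_0\|_{L^1}-\frac1{|\Omega|}\int_0^\infty\!\!\int_\Omega uF(w)
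\end{equation}
is positive.
\item[(2)] If $\theta=0$, then $(u,v,w)\to(u_*,u_*,0)$ with $u_*=\frac1{|\Omega|}(\|u_0\|_{L^1}+\alpha\|w_0\|_{L^1})$, provided that
\begin{equation}\label{Dcond}
1+\lambda_1D>\frac{\eta u_*}{\gamma_1}.
\end{equation}
\end{itemize}
\end{theorem}

In particular, \cite[Theorem 1.2]{JSW} holds with the explicit threshold $D_0=\eta u_*/(\lambda_1\gamma_1)$.

\medskip
\noindent{\bf Sketch of the proof.} Let $S_\tau=e^{\tau\Delta}$ be the Neumann heat semigroup. As in \cite{JSW}, we work with $z=u+\alpha w$. It satisfies $z_t\leq\Delta q$, where $az\leq q\leq bz$ for two constants $a,b>0$. One differentiation shows that, at each point of $\Omega$,
\[
s\longmapsto\int_{as}^{h+bs}S_\tau z(t-s)\,d\tau\quad\text{is nondecreasing.}
\]
As $s$ grows, the interval of integration moves away from $\tau=0$, where $S_\tau$ does not smooth. Together with Harnack's inequality for the heat kernel, this gives $S_\tau u\leq C(1+\alpha)\tau^{\sigma-1}$ for $\tau\leq1$ and some $\sigma>0$. Duhamel's formula then shows that $v$ is H\"older continuous in $x$. We can therefore freeze the coefficient $\gamma(v)$ at a point, and obtain $\sup u\leq\mathrm{const}+\frac12\sup u$. The same freezing estimate turns weak convergence into uniform convergence in Theorem \ref{LTB}. Besides local existence, we quote only classical estimates for the constant-coefficient heat equation.

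Several of these ideas have precedents. The bound on $S_\tau u$ plays the role of the H\"older estimate for a potential of $z$ in the theory of mass-dissipating reaction-diffusion systems \cite{CGV,FMT}. The closest work is that of Bouton, Desvillettes and Dietert \cite{BDD}, who derive such an estimate from a comparison with the heat equation and a local decay of oscillation, and apply it to a triangular cross-diffusion system. We replace that local analysis by the formula above and Widman's hole-filling trick \cite{Wid}, used in the variable $\tau$. Proving H\"older continuity of $v$ before bounding $u$ is also the strategy of \cite{JLZ}, and freezing coefficients is the classical device of Korn and Levi. In Section 4, the proof that $w_*>0$ is taken from \cite{JSW}, and the functional used for $\theta=0$ is a quadratic variant of those in \cite{DLTW,JLZ}.

\section{Local existence and preliminaries}
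From now on the assumptions of Theorem \ref{GB} are in force. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\bar\phi$ for the mean of $\phi$, $u(t)$ for $u(\cdot,t)$, and
\[
[\phi]_\sigma=\sup_{x\neq y}\frac{|\phi(x)-\phi(y)|}{|x-y|^\sigma}.
\]
Constants denoted by $C$ or $C_0$ may depend on $\Omega,\gamma_1,\gamma_2,\eta,F,\theta$ and the initial data, but not on $\alpha$, $D$ or the time interval. Constants denoted by $c$ may also depend on the solution.

\begin{lemma}[Local existence]\label{LS}
Problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{max})$. Its components are positive in $\bar\Omega\times(0,T_{max})$, and $u$ is unbounded if $T_{max}<\infty$. Moreover,
\begin{gather}
w\leq\|w_0\|_\infty,\qquad 0\leq F(w)\leq Cw,\label{wb}\\
\|u(t)\|_1+\alpha\|w(t)\|_1+\theta\int_0^t\|u(s)\|_1\,ds=\|u_0\|_1+\alpha\|w_0\|_1.\label{mass}
\end{gather}
\end{lemma}

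\begin{proof}
Extend $\gamma$ to a positive $C^3$ function and $F$ to a $C^1$ function on $\R$. In divergence form, \eqref{sys} has a $C^1$ reaction term and a $C^2$ upper triangular diffusion matrix with positive diagonal $(\gamma(v),D,1)$. For such a system with data in $W^{1,p}$, $p>n$, Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Am} provides a maximal classical solution, which is unbounded if $T_{max}<\infty$. The maximum principle gives positivity, $w\leq\|w_0\|_\infty$ and $v\leq\max\{\|v_0\|_\infty,\sup u\}$, so the solution is bounded whenever $u$ is. The bound on $F(w)$ follows from (H2), and \eqref{mass} from integrating the equations.

We check that uniqueness holds among all classical solutions. Let $(U,V,W)$ be the difference of $(u,v,w)$ and another solution on $[0,T]$. Then
\[
U_t=\Delta(\gamma(v)U+R_1)+R_2,\qquad |R_1|\leq c|V|,\quad |R_2|\leq c(|U|+|W|).
\]
Let $\psi-\Delta\psi=U$ with $\partial_\nu\psi=0$, and put $E=\int_\Omega(U\psi+V^2+W^2)$. Note that $\int_\Omega U\psi\geq\|\psi\|_2^2$. Testing the equations for $U,V,W$ with $\psi,V,W$ gives
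\[
\tfrac12E'\leq-\gamma_1\|U\|_2^2+c\|U\|_2E^{1/2}+cE\leq cE.
\]
Since $E(0)=0$, the two solutions coincide.
\end{proof}

The semigroup $S_t$ has a positive symmetric kernel $G_t(x,y)$ with $\int_\Omega G_t(x,y)\,dy=1$. Thus it preserves order and constants, and contracts every $L^p$ norm. Also $S_t\Delta\phi=\partial_tS_t\phi$ if $\phi\in C^2(\bar\Omega)$ and $\partial_\nu\phi=0$. Put
\[
g_t(x,y)=(1+t^{-n/2})e^{-|x-y|^2/t}.
\]
We use the following classical estimates: there is $k=k(\Omega)\geq1$ such that, for all $t>0$,
\begin{gather}
k^{-1}g_{t/k}\leq G_t\leq kg_{kt},\qquad t|\partial_tG_t|\leq kg_{kt},\label{gauss}\\
\|\nabla S_t\phi\|_\infty\leq kt^{-1/2}\|\phi\|_\infty,\qquad\|\nabla S_t\phi\|_{2n}\leq k\|\nabla\phi\|_{2n}.\label{grad}
\end{gather}
For \eqref{gauss} see \cite[Theorem 3.10]{GS}, and also \cite{Dav} for the time derivative. (In a smooth bounded domain the inner distance is comparable to $|x-y|$, and a ball of radius $\sqrt t$ has volume comparable to $\min\{1,t^{n/2}\}$.) For \eqref{grad} see \cite[Lemma 1.3]{Win}. We need four consequences.

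\begin{lemma}\label{HK}
Let $0<\sigma\leq\frac12$. There is $C=C(\Omega,\sigma)$ such that, for all $t>0$ and $x\in\bar\Omega$,
\begin{gather}
\|S_t\phi\|_\infty\leq C(1+t^{-n/2})\|\phi\|_1,\label{smooth}\\
S_t\phi\leq k^2(s/t)^{n/2}S_s\phi\quad\text{if }\phi\geq0\text{ and }s\geq k^2t,\label{harnack}\\
\int_\Omega|\partial_tG_t(x,y)|\,|x-y|^\sigma dy\leq Ct^{\frac\sigma2-1},\label{moment}\\
[S_t\phi]_\sigma\leq Ct^{-\frac\sigma2}\|\phi\|_\infty,\qquad[S_t\phi]_\sigma\leq C\|\phi\|_{W^{1,\infty}}.\label{holder}
\end{gather}
\end{lemma}

\begin{proof}
The upper bound on $G_t$ gives \eqref{smooth}. Since $t^{n/2}g_t$ increases with $t$, for $s\geq k^2t$ we have $G_t\leq kg_{kt}\leq k(s/t)^{n/2}g_{s/k}\leq k^2(s/t)^{n/2}G_s$, which gives \eqref{harnack}. For $t\leq1$, \eqref{moment} follows from \eqref{gauss} on substituting $y=x+\sqrt t\,\xi$, while for $t\geq1$ the integral is at most $C/t$. Finally, \eqref{grad} implies
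\[
|S_t\phi(x)-S_t\phi(y)|\leq C\|\phi\|_\infty\min\{1,|x-y|t^{-1/2}\},
\]
hence the first bound in \eqref{holder}. The second follows from \eqref{grad} and the embedding $W^{1,2n}(\Omega)\subset C^{1/2}(\bar\Omega)$.
\end{proof}

\section{Boundedness of solutions (Proof of Theorem \ref{GB})}
Set
\[
z=u+\alpha w,\qquad q=\gamma(v)u+\alpha w,\qquad a=\min\{\gamma_1,1\},\qquad b=\max\{\gamma_2,1\}.
\]
By \eqref{sys} and (H1),
\begin{equation}\label{zq}
z_t=\Delta q-\theta u\leq\Delta q,\qquad\partial_\nu q=0,\qquad 0\leq az\leq q\leq bz.
\end{equation}
We begin with the monotonicity formula.

\begin{lemma}\label{MF}
For $h>0$ and $0\leq s\leq t<T_{max}$, we have pointwise in $\Omega$
\[
\int_0^hS_\tau z(t)\,d\tau\leq\int_{as}^{h+bs}S_\tau z(t-s)\,d\tau.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $J(s)$. It is continuous on $[0,t]$, and the left-hand side is $J(0)$. By \eqref{zq}, $S_\tau z_t\leq\partial_\tau S_\tau q$. Hence for $0<s<t$, with $z$ and $q$ evaluated at time $t-s$,
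\begin{align*}
J'(s)&=bS_{h+bs}z-aS_{as}z-\int_{as}^{h+bs}S_\tau z_t\,d\tau\\
&\geq S_{h+bs}(bz-q)+S_{as}(q-az)\geq0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{NC}
There is $\sigma\in(0,\frac12]$, depending only on $\Omega,\gamma_1,\gamma_2$, such that
\begin{equation}\label{nc}
\|S_\tau u(t)\|_\infty\leq C(1+\alpha)(1+\tau^{\sigma-1})\quad\text{for all }\tau>0,\ t\in[0,T_{max}).
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\max\{k^2,1+b/a\}\geq2$ and $H=k^2(2K)^{n/2}$, and define $\sigma\in(0,\frac12]$ by $K^{2\sigma}=1+1/H$. For $\phi\geq0$, \eqref{harnack} gives
\begin{equation}\label{H}
S_\tau\phi\leq HS_{\rho}\phi\quad\text{whenever }K\tau\leq\rho\leq2K\tau.
\end{equation}
Taking $\rho=K\tau$ and integrating, we get $\int_h^{Kh}S_\tau\phi\,d\tau\leq H\int_{Kh}^{K^2h}S_\tau\phi\,d\tau$. We add $H\int_h^{Kh}S_\tau\phi\,d\tau$ to both sides and divide by $H+1$ to obtain
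\begin{equation}\label{hole}
\int_h^{Kh}S_\tau\phi\,d\tau\leq K^{-2\sigma}\int_0^{K^2h}S_\tau\phi\,d\tau.
\end{equation}
Next we apply Lemma \ref{MF} with $s=\min\{t,h/a\}$. Since $h+bs\leq Kh$,
\begin{equation}\label{shift}
\int_0^hS_\tau z(t)\,d\tau\leq
\begin{cases}
Kh\|z(0)\|_\infty&\text{if }t\leq h/a,\\[1mm]
\displaystyle\int_h^{Kh}S_\tau z(t-h/a)\,d\tau&\text{if }t>h/a.
\end{cases}
\end{equation}
Consider
\[
N(h)=h^{-\sigma}\sup_{0\leq t<T_{max}}\Big\|\int_0^hS_\tau z(t)\,d\tau\Big\|_\infty.
\]
Both $\|z(0)\|_\infty$ and, by \eqref{mass}, $\|z(t)\|_1$ are at most $C(1+\alpha)$. So \eqref{shift} and \eqref{smooth} give $N(h)\leq C(1+\alpha)$ for $1\leq h\leq K^2$. For $h<1$, \eqref{shift} and \eqref{hole} give
\[
N(h)\leq\max\{K\|z(0)\|_\infty,\ N(K^2h)\}.
\]
As $K^{2j}h\in[1,K^2]$ for some $j\geq1$, the bound $N\leq C(1+\alpha)$ holds on all of $(0,K^2]$.

For $\tau\leq1$ we have $2K\tau\leq K^2$, and averaging \eqref{H} over $\rho$ yields
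\[
0\leq S_\tau u(t)\leq S_\tau z(t)\leq\frac H{K\tau}\int_{K\tau}^{2K\tau}S_\rho z(t)\,d\rho\leq C(1+\alpha)\tau^{\sigma-1}.
\]
For $\tau>1$ we use $\|S_\tau u(t)\|_\infty\leq\|S_1u(t)\|_\infty$.
\end{proof}

We fix this $\sigma$ for the rest of the paper and write $X=(1+\alpha)(1+\frac1D)$.

\begin{lemma}\label{Hv}
For all $t\in[0,T_{max})$ we have $[v(t)]_\sigma\leq CX$.
\end{lemma}

\begin{proof}
By \eqref{holder} and \eqref{nc}, at every time,
\[
[S_\tau u]_\sigma\leq C\tau^{-\frac\sigma2}\|S_{\tau/2}u\|_\infty\leq C(1+\alpha)\big(\tau^{-\frac\sigma2}+\tau^{\frac\sigma2-1}\big).
\]
Inserting this and the second bound of \eqref{holder} into Duhamel's formula
\begin{equation}\label{duh}
v(t)=e^{-t}S_{Dt}v_0+\int_0^te^{-s}S_{Ds}u(t-s)\,ds,
\end{equation}
we find
\[
[v(t)]_\sigma\leq C+C(1+\alpha)\int_0^\infty e^{-s}\big((Ds)^{-\frac\sigma2}+(Ds)^{\frac\sigma2-1}\big)ds.
\]
Both exponents lie in $(-1,0)$, so the integral is at most $C(1+\frac1D)$.
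\end{proof}

The last ingredient is a linear estimate, stated in a form that will also serve in Section 4. We freeze the coefficient in space only, so no modulus of continuity in time is needed.

\begin{lemma}\label{FR}
Let $\varphi,\mu\in C^0(\bar\Omega\times[0,T])\cap C^{2,1}(\bar\Omega\times(0,T])$ and $f\in C^0(\bar\Omega\times[0,T])$ satisfy
\[
\varphi_t=\Delta(\mu\varphi)+f,\qquad\partial_\nu(\mu\varphi)=0,\qquad\mu\geq\mu_1>0,\qquad\sup_t\,[\mu(t)]_\sigma\leq L.
\]
Then for all $\ell\in\R$ and $0<h\leq t\leq T$,
\begin{equation}\label{fr}
\|\varphi(t)-\ell\|_\infty\leq\|S_{\mu_1h}(\varphi(t-h)-\ell)\|_\infty+C\mu_1^{\frac\sigma2-1}Lh^{\frac\sigma2}\sup|\varphi|+h\sup|f|,
\end{equation}
where the suprema are taken over $\bar\Omega\times[0,T]$ and $C=C(\Omega,\sigma)$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$. For $s\in[t-h,t]$ put
\[
\tau(s)=\int_s^t\mu(x,r)\,dr\geq\mu_1(t-s),\qquad\Psi(s)=\big(S_{\tau(s)}\varphi(s)\big)(x).
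\]
Then $\Psi$ is continuous and $\Psi(t)=\varphi(x,t)$. Since $\tau(t-h)\geq\mu_1h$, the quantity $|\Psi(t-h)-\ell|$ is bounded by the first term on the right of \eqref{fr}. For $t-h<s<t$, the identity $S_\tau\Delta(\mu\varphi)=\partial_\tau S_\tau(\mu\varphi)$ gives, with $\tau=\tau(s)$,
\[
\Psi'(s)=\int_\Omega\partial_\tau G_\tau(x,y)\big(\mu(y,s)-\mu(x,s)\big)\varphi(y,s)\,dy+\big(S_\tau f(s)\big)(x).
\]
By \eqref{moment},
\[
|\Psi'(s)|\leq CL\big(\mu_1(t-s)\big)^{\frac\sigma2-1}\sup|\varphi|+\sup|f|,
\]
and integration over $(t-h,t)$ proves \eqref{fr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GB}]
Let $T<T_{max}$ and $M_T=\max_{\bar\Omega\times[0,T]}u$. We apply Lemma \ref{FR} with $\varphi=u$, $\mu=\gamma(v)$, $f=(\alpha F(w)-\theta)u$ and $\ell=0$. Lemma \ref{Hv} and (H1) allow $L=CX$, and \eqref{wb} gives $|f|\leq CXM_T$. Hence there is $C_0\geq1$ such that
\[
\|u(t)\|_\infty\leq\|S_{\gamma_1h}u(t-h)\|_\infty+C_0Xh^{\frac\sigma2}M_T\quad\text{for }t\leq T,\ 0<h\leq\min\{t,1\}.
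\]
Choose $h=\min\{t,h_0\}$, where $h_0=(2C_0X)^{-2/\sigma}<1$. The last term is then at most $M_T/2$. The first term on the right is at most $\|u_0\|_\infty$ if $t\leq h_0$. If $t>h_0$, it is at most $CXh_0^{\sigma-1}\leq CX^{\frac2\sigma-1}$ by \eqref{nc}. Therefore
\[
M_T\leq CX^{\frac2\sigma-1}+\tfrac12M_T.
\]
This bounds $M_T$ independently of $T$. By Lemma \ref{LS}, $T_{max}=\infty$, and \eqref{poly} holds with $\kappa=\frac2\sigma-1$.
\end{proof}

\section{Asymptotic behavior (Proof of Theorem \ref{LTB})}
Unless stated otherwise, limits in this section are taken as $t\to\infty$. The first two lemmas hold for every $\theta\geq0$.

\begin{lemma}\label{UP}
Let $\varphi\in\{u,w\}$ and $\ell\in\R$. Suppose that $\|\varphi(t)-\ell\|_1\to0$, or only that
\begin{equation}\label{weak}
\|S_\tau(\varphi(t)-\ell)\|_\infty\to0\quad\text{for each }\tau>0.
\end{equation}
Then $\|\varphi(t)-\ell\|_\infty\to0$. If $\varphi=u$, then also $\|v(t)-\ell\|_\infty\to0$.
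\end{lemma}

\begin{proof}
Convergence in $L^1$ implies \eqref{weak} by \eqref{smooth}. We apply Lemma \ref{FR} with $\mu=\gamma(v)$ if $\varphi=u$, and with $\mu=1$ if $\varphi=w$. By Section 3, $\varphi$, $f$ and $[\mu]_\sigma$ are bounded uniformly in time, so
\[
\limsup_{t\to\infty}\|\varphi(t)-\ell\|_\infty\leq c(h^{\frac\sigma2}+h)\quad\text{for every }h>0.
\]
Letting $h\to0$ proves the first claim. Formula \eqref{duh} remains valid with $\ell$ subtracted from $u$, $v$ and $v_0$, so the second claim follows by dominated convergence.
\end{proof}

\begin{lemma}\label{Lw}
The number $w_*$ in \eqref{wstar} is nonnegative, and $\|w(t)-w_*\|_\infty\to0$.
\end{lemma}

\begin{proof}
Since $\frac d{dt}\int_\Omega w=-\int_\Omega uF(w)$, the integral in \eqref{wstar} is finite and $\bar w(t)$ decreases to $w_*\geq0$. For $t>s$, Duhamel's formula gives
\[
\|w(t)-S_{t-s}w(s)\|_1\leq\int_s^t\!\!\int_\Omega uF(w)\leq|\Omega|(\bar w(s)-w_*).
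\]
As $S_{t-s}w(s)\to\bar w(s)$ in $L^2(\Omega)$, we obtain
\[
\limsup_{t\to\infty}\|w(t)-w_*\|_1\leq2|\Omega|(\bar w(s)-w_*).
\]
Now let $s\to\infty$ and apply Lemma \ref{UP}.
\end{proof}

\subsection{Case of $\theta>0$}

\begin{proposition}\label{P1}
If $\theta>0$, then $(u,v,w)\to(0,0,w_*)$ uniformly, and $w_*>0$.
\end{proposition}

\begin{proof}
By \eqref{mass}, $\|u(t)\|_1$ is integrable over $(0,\infty)$. It also has a limit, because the other two terms on the left of \eqref{mass} are monotone and bounded. Thus $\|u(t)\|_1\to0$, and Lemmas \ref{UP} and \ref{Lw} give the convergence. By \eqref{wb},
\[
\frac d{dt}\int_\Omega\ln w=\int_\Omega\frac{|\nabla w|^2}{w^2}-\int_\Omega\frac{F(w)}wu\geq-C\|u\|_1.
\]
Since $w(1)>0$ in $\bar\Omega$, it follows that $\int_\Omega\ln w(t)$ is bounded below for $t\geq1$. So $w$ cannot tend uniformly to zero.
\end{proof}

\subsection{Case of $\theta=0$}

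\begin{proposition}\label{P0}
If $\theta=0$ and \eqref{Dcond} holds, then $(u,v,w)\to(u_*,u_*,0)$ uniformly.
\end{proposition}

\begin{proof}
Now $\bar u$ is nondecreasing, so by Lemma \ref{Lw},
\[
\int_\Omega uF(w)\geq\|u_0\|_1\min_{\bar\Omega}F(w(t))\to\|u_0\|_1F(w_*).
\]
The left-hand side is integrable over $(0,\infty)$. Hence $F(w_*)=0$, that is, $w_*=0$. By \eqref{mass}, $\bar u\leq u_*$ and $\bar u\to u_*$.

Let $-\Delta\psi=u-\bar u$ with $\partial_\nu\psi=0$ and $\bar\psi=0$, and put
\[
P=\|u-\bar u\|_2,\qquad Q=\|v-\bar v\|_2,\qquad r=\alpha\int_\Omega uF(w)\psi.
\]
Then $r\to0$, because $u$ is bounded, $\|\psi\|_2\leq P/\lambda_1$ and $\|F(w)\|_\infty\to0$. Testing the first equation of \eqref{sys} with $\psi$ and using $\int_\Omega(u-\bar u)=0$, we get
\begin{align*}
\frac12\frac d{dt}\|\nabla\psi\|_2^2&=-\int_\Omega\gamma(v)(u-\bar u)^2-\bar u\int_\Omega\big(\gamma(v)-\gamma(\bar v)\big)(u-\bar u)+r\\
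&\leq-\gamma_1P^2+\eta u_*PQ+r.
\end{align*}
Testing the second equation with $v-\bar v$ and using Poincar\'e's inequality, we get
\[
\frac12\frac d{dt}Q^2\leq-(1+\lambda_1D)Q^2+PQ.
\]
Thus $Z=\|\nabla\psi\|_2^2+\eta u_*Q^2$ satisfies
\[
\tfrac12Z'\leq-\gamma_1P^2+2\eta u_*PQ-\eta u_*(1+\lambda_1D)Q^2+r.
\]
Condition \eqref{Dcond} says exactly that the quadratic form in $(P,Q)$ on the right is negative definite. Since $\|\nabla\psi\|_2^2\leq P^2/\lambda_1$, we obtain $Z'+\delta Z\leq2r$ for some $\delta>0$. Therefore $Z\to0$, and so $\|\psi\|_1\to0$. For each $\tau>0$, \eqref{gauss} now gives
\[
\|S_\tau(u-\bar u)\|_\infty=\|\partial_\tau S_\tau\psi\|_\infty\leq C\tau^{-1}(1+\tau^{-n/2})\|\psi\|_1\to0.
\]
As $\bar u\to u_*$, condition \eqref{weak} holds for $\varphi=u$ and $\ell=u_*$, and Lemma \ref{UP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LTB}]
Parts (1) and (2) are Propositions \ref{P1} and \ref{P0}.
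\end{proof}

\section{Discussions}
For $\theta=0$, the linear analysis in \cite[Section 5.1]{JSW} shows that $(u_*,u_*,0)$ is linearly unstable when
\[
1+\lambda_1D<-\frac{u_*\gamma'(u_*)}{\gamma(u_*)}.
\]
Given $\gamma_1<\gamma_2$, $\eta$ and $u_*$, there are motilities satisfying (H1) for which the right-hand side is arbitrarily close to $\eta u_*/\gamma_1$. Over this class of motilities, the threshold in \eqref{Dcond} therefore coincides with the onset of linear instability.

We have not tried to optimize the exponent $\kappa$, and the value given by the proof is large. It tends to infinity as $\gamma_1\to0$, so the argument does not by itself cover the degenerate motilities of \cite{JLZ,LW}. We do not know the optimal dependence of $\sup u$ on $\alpha$ and $D$.

\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. 133, Teubner, 1993, 9--126.

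\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.

\bibitem{CGV} M.C. Caputo, T. Goudon and A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019), 1773--1804.

\bibitem{Dav} E.B. Davies, Non-Gaussian aspects of heat kernel behaviour, \emph{J. London Math. Soc.} 55 (1997), 105--125.

\bibitem{DLTW} L. Desvillettes, Ph. Lauren\c{c}ot, A. Trescases and M. Winkler, Weak solutions to triangular cross diffusion systems modeling chemotaxis with local sensing, \emph{Nonlinear Anal.} 226 (2023), 113153.

\bibitem{FMT} K. Fellner, J. Morgan and B.Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

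\bibitem{FJ} K. Fujie and J. Jiang, Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities, \emph{Calc. Var. Partial Differential Equations} 60 (2021), 92.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, \emph{Ast\'erisque} 336 (2011).

\bibitem{JLZ} J. Jiang, Ph. Lauren\c{c}ot and Y. Zhang, Global existence, uniform boundedness, and stabilization in a chemotaxis system with density-suppressed motility and nutrient consumption, \emph{Comm. Partial Differential Equations} 47 (2022), 1024--1069.

\bibitem{JM} H.-Y. Jin and J. Mai, Global boundedness and stabilization for a three-component reaction-diffusion model with dual-dependent motility, arXiv:2608.09491.

\bibitem{JSW} H.-Y. Jin, S. Shi and Z.-A. Wang, Boundedness and asymptotics of a reaction-diffusion system with density-dependent motility, \emph{J. Differential Equations} 269 (2020), 6758--6793; arXiv:2005.11460.

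\bibitem{Liu} C. Liu et al., Sequential establishment of stripe patterns in an expanding cell population, \emph{Science} 334 (2011), 238--241.

\bibitem{LW} W. Lyu and Z.-A. Wang, Global classical solutions for a class of reaction-diffusion system with density-suppressed motility, arXiv:2102.08042.

\bibitem{TW} Y. Tao and M. Winkler, Effects of signal-dependent motilities in a Keller--Segel-type reaction-diffusion system, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 1645--1683.

\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\bibitem{Win} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010), 2889--2905.

\bibitem{XJ} Y. Xiao and J. Jiang, Global existence and uniform boundedness in a fully parabolic Keller--Segel system with non-monotonic signal-dependent motility, arXiv:2206.12196.
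\end{thebibliography}

\end{document}
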